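\documentclass[journal]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bs}[1]{\boldsymbol{#1}}

\begin{document}

\title{A Short Proof of the Capacity Region of Multiway Relay Channels Over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the multiway relay channel over a finite field, each of $L$ users wants the messages of all the others, and the users are connected only through a relay. Ong, Johnson, and Kellett found the capacity region of this channel using rate splitting, time division among pairs of users, and joint source-channel decoding. This paper gives a short, self-contained proof of their theorem that needs none of these. Every user has a random generator matrix. One linear relation among the matrices places the sum of all $L$ codewords in the code that the lowest-rate user must decode in any case. The relay removes the noise from this sum and transmits it again unchanged. Each of the $L+1$ receivers then has a point-to-point decoding problem for a uniformly random linear code, and one lemma handles all of them. The converse, which allows feedback, is a single chain of entropy inequalities covering both the uplink and the downlink.
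\end{abstract}

\section{Introduction}

We study the multiway relay channel (MWRC) \cite{gunduz} in which all signals belong to a field with $q$ elements. The relay, node $0$, observes a noisy linear combination of the signals of users $1,\dotsc,L$. Each user observes a noisy multiple of the relay's signal, and must recover every message other than its own. Let $N_j$ be the noise at node $j$ and $R_j$ the rate of user $j$. Ong, Johnson, and Kellett \cite[Theorem~4]{ojk11} proved that the capacity region is described by
\begin{equation*}
\sum_{j\neq i} R_j \leq \log_2 q-\max\{H(N_0),H(N_i)\},\quad 1\leq i\leq L,
\end{equation*}
even if the users may encode with feedback. We give a simpler proof of this theorem, for all $L\geq 2$, all finite fields, all non-zero channel gains, and all noise distributions.

\subsection{Functional-Decode-Forward}

In functional-decode-forward (FDF), the relay decodes only a function of the messages. For the binary channel with two users, their sum is a suitable function \cite{knopp,nam}. With more users one such sum is not enough, and the common-rate scheme of \cite{ojk10} has the users transmit in pairs. Two proofs for general rates grew out of that scheme.
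\begin{itemize}
\item The original proof \cite{ojk11} splits the messages and divides the uplink into as many as $2L-2$ sub-blocks, each with a dithered linear code. It cuts the messages again into i.i.d.\ pieces, so that Tuncel's joint source-channel coding theorem \cite{tuncel} applies on the downlink. The users finish by solving a chain of equations.
\item A later proof by the same authors \cite{ojk13} also allows pairwise shared messages and an arbitrary downlink. Restricted to the present model, it is the simplest earlier proof we know, and the closest to ours. The relay decodes the sum of the shortest message with each other message, in $L-1$ separate sub-blocks. It re-encodes these sums with a second, i.i.d.\ codebook. Each user finds the sums by joint typicality among the candidates consistent with its own message, and then solves for the messages.
\end{itemize}
Both papers take the converse from the general cut-set theorem.

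Our relay in effect learns the same function as in \cite{ojk13}. The simplification comes from building that function into the generator matrices. These are chosen so that
\begin{enumerate}
\item any $L-1$ of them are independent and uniform, and
\item the code of the lowest-rate user lies in the sum of the other users' codes.
\end{enumerate}
All users transmit at once. By the second property, the relay can decode the sum of their codewords, and it forwards this sum as it is. By the first, a user that subtracts its own codeword is left with a uniformly random linear code carrying exactly the messages it wants.

Thus there is no uplink schedule, no second codebook, no joint typicality argument, and no system of equations to solve after decoding. We use here that the downlink is additive over the same field as the uplink, as it is in \cite{ojk11}; we do not treat the wider model of \cite{ojk13}.

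\subsection{Other Related Work}

The ingredients of the scheme are known. Random linear codes were shown to achieve capacity by Elias \cite{elias}, and Lemma~\ref{lem:code} is the standard argument for additive noise, included in full. Decoding a sum by means of a linear code goes back to K\"orner and Marton \cite{km}, and to Nazer and Gastpar \cite{ng} for multiple-access channels. Relaying a cleaned-up superposition is the denoise-and-forward idea of Popovski and Yomo \cite{py}.

Adding codewords from different generator matrices, so that a receiver can cancel those it knows, is the nested coding of Xiao \emph{et al.}\ \cite{xiao}. Ma \emph{et al.}\ \cite{ma} applied it to multiway relaying over fading channels. The relation we impose on the matrices is the one familiar from additive secret sharing, and the pipelining of blocks is standard for relay channels \cite{ceg}. Our converse uses the same cuts as \cite{ojk11}, but evaluates them directly. The contribution is the reduction of the whole achievability proof to one point-to-point lemma.

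\subsection{Organization}

Sec.~\ref{sec:model} sets up the model, and Sec.~\ref{sec:upper} proves the converse. Sec.~\ref{sec:codes} contains the two facts about linear codes that we need. Sec.~\ref{sec:ach} combines them to obtain the capacity region. Sec.~\ref{sec:case} illustrates the code for two and three users, and Sec.~\ref{sec:conc} concludes.

\section{Channel Model}\label{sec:model}

The model is that of \cite{ojk11}. Throughout, $\F$ is a field with $q$ elements, logarithms are to base $2$, and bold letters are row vectors.

\begin{definition}
The $L$-user MWRC over $\F$, $L\geq 2$, has inputs $X_j[t]\in\F$ and outputs
\begin{align}
Y_0[t] &= \sum_{i=1}^L h_{i,0}X_i[t]+N_0[t], \label{eq:up}\\
Y_i[t] &= h_{0,i}X_0[t]+N_i[t],\quad 1\leq i\leq L, \label{eq:down}
\end{align}
at time $t$. The gains are fixed non-zero elements of $\F$. Every node knows the $h_{i,0}$, and user $i$ knows $h_{0,i}$. Each $N_j[t]$ is a copy of an $\F$-valued random variable $N_j$. All noise samples are independent of one another and of the messages.
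\end{definition}

\begin{definition}
In a code of length $n\geq1$ and rates $(R_1,\dotsc,R_L)$, the messages $W_i$ are independent, and $W_i$ is uniform on a set of size $\lceil 2^{nR_i}\rceil$. The relay's input $X_0[t]$ is a function of $Y_0[1],\dotsc,Y_0[t-1]$. User $i$'s input $X_i[t]$ is a function of $W_i$ and $Y_i[1],\dotsc,Y_i[t-1]$. From $W_i$ and $\bs{Y}_i=(Y_i[1],\dotsc,Y_i[n])$, user $i$ forms an estimate $\hat\Omega_{-i}$ of $\Omega_{-i}=(W_j)_{j\neq i}$. The error probability $P_{\mathrm e}$ is the probability that $\hat\Omega_{-i}\neq\Omega_{-i}$ for some $i$.
\end{definition}

\begin{definition}
A non-negative rate tuple is \emph{achievable} if codes with these rates have arbitrarily small $P_{\mathrm e}$. The \emph{capacity region} is the closure of the set of such tuples. The \emph{common-rate capacity} is the supremum of the $R$ for which $(R,\dotsc,R)$ is achievable.
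\end{definition}

We abbreviate
\begin{equation*}
R_i^{\mathrm c}=\sum_{j\neq i}R_j,\qquad C_j=\log q-H(N_j).
\end{equation*}

\subsection{Existing Results}

Besides the elementary properties of entropy, we use only the weak law of large numbers and Fano's inequality \cite[Theorem~2.10.1]{ct}. The latter is needed in the following form, where $H_{\mathrm b}$ is the binary entropy function.

\begin{lemma}\label{lem:fano}
If $U$ takes at most $M$ values and $\Pr\{\hat U\neq U\}\leq\epsilon\leq\frac12$, then $H(U|\hat U)\leq H_{\mathrm b}(\epsilon)+\epsilon\log M$.
\end{lemma}

\section{An Upper Bound to the Capacity Region}\label{sec:upper}

The idea is that a node's received sequence, together with suitable side information, reveals both the wanted messages and the noise at that node. Both must therefore fit into $n\log q$ bits.

\begin{theorem}\label{thm:upper}
Every achievable rate tuple satisfies
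\begin{equation}\label{eq:region}
R_i^{\mathrm c}\leq\min\{C_0,C_i\},\quad 1\leq i\leq L.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Take a code of length $n$ with $P_{\mathrm e}\leq\epsilon\leq\frac12$. Fix a user $i$ and a node $j\in\{0,i\}$. Let $Z$ consist of $W_i$ and all noise sequences other than $\bs{N}_j$. We make two observations.
\begin{enumerate}
\item[(a)] $(\Omega_{-i},\bs{Y}_j,Z)$ determines $\bs{N}_j$. Indeed, by causality, the messages and the noise samples before time $t$ determine all inputs at time $t$. These inputs and $Y_j[t]$ give $N_j[t]$ by \eqref{eq:up} or \eqref{eq:down}. Now use induction on $t$.
\item[(b)] $(\bs{Y}_j,Z)$ determines $\hat\Omega_{-i}$. This is clear for $j=i$. For $j=0$, $\bs{Y}_0$ determines $\bs{X}_0$, which together with $\bs{N}_i$ gives $\bs{Y}_i$.
\end{enumerate}
Put $K=H(\Omega_{-i})\geq nR_i^{\mathrm c}$, and note that $\Omega_{-i}$ is uniform on $2^K$ values. Since $\Omega_{-i}$, $\bs{N}_j$, and $Z$ are independent,
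\begin{subequations}
\begin{align}
K+nH(N_j) &= H(\Omega_{-i},\bs{N}_j|Z)\\
&\leq H(\Omega_{-i},\bs{Y}_j|Z) \label{eq:a}\\
&\leq n\log q+H(\Omega_{-i}|\bs{Y}_j,Z)\\
&\leq n\log q+H_{\mathrm b}(\epsilon)+\epsilon K, \label{eq:b}
\end{align}
\end{subequations}
where \eqref{eq:a} uses (a), and \eqref{eq:b} uses (b) and Lemma~\ref{lem:fano}. Hence $(1-\epsilon)R_i^{\mathrm c}\leq C_j+H_{\mathrm b}(\epsilon)$, whatever the value of $n$. Let $\epsilon\to0$.
\end{IEEEproof}

\section{Random Linear Codes Over Finite Fields}\label{sec:codes}

We call a random matrix \emph{uniform} if its entries are independent and uniform on $\F$. A matrix with no rows is allowed, and generates the code $\{\bs{0}\}$.

\begin{lemma}\label{lem:code}
Let $N$ be an $\F$-valued random variable, let $C_N=\log q-H(N)$, and fix $0<\theta<1$. For each $n$, let $\G$ be a uniform $k\times n$ matrix, where $k=k(n)$ satisfies
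\begin{equation*}
k\log q\leq\theta nC_N.
\end{equation*}
Let $\bs{N}$ consist of $n$ i.i.d.\ copies of $N$, independent of $\G$. Then there is a decoder $\psi:\F^n\to\F^k$, depending on $\G$, for which the event
\begin{equation}\label{eq:success}
\psi(\bs{s}\G+\bs{N})=\bs{s}\quad\text{for all }\bs{s}\in\F^k
\end{equation}
has probability tending to $1$ as $n\to\infty$.
\end{lemma}

\begin{IEEEproof}
If $C_N=0$, then $k=0$ and there is nothing to decode. Otherwise put $\delta=(1-\theta)C_N/2>0$ and
\begin{equation*}
\mathcal{B}=\big\{\bs{z}\in\F^n:\Pr\{\bs{N}=\bs{z}\}\geq2^{-n(H(N)+\delta)}\big\}.
\end{equation*}
Then $|\mathcal{B}|\leq2^{n(H(N)+\delta)}$. The law of large numbers, applied to the log-probabilities of the noise samples, gives $\Pr\{\bs{N}\in\mathcal{B}\}\to1$.

Let $\psi(\bs{y})$ be the $\bs{s}$ with $\bs{y}-\bs{s}\G\in\mathcal{B}$ if there is exactly one, and $\bs{0}$ otherwise. Then \eqref{eq:success} holds unless $\bs{N}\notin\mathcal{B}$, or $\bs{N}+\bs{d}\G\in\mathcal{B}$ for some $\bs{d}\neq\bs{0}$. For each $\bs{d}\neq\bs{0}$, the vector $\bs{d}\G$ is uniform on $\F^n$ and independent of $\bs{N}$. So the second possibility has probability at most
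\begin{equation*}
q^k\,\frac{|\mathcal{B}|}{q^n}\leq2^{n(\theta C_N-C_N+\delta)}=2^{-n\delta},
\end{equation*}
which tends to $0$.
\end{IEEEproof}

We now define the users' generator matrices. Let $k_1,\dotsc,k_L$ be non-negative integers, of which $k_1$ is the smallest. For $j\geq2$, draw independent uniform $k_j\times n$ matrices $\G_j$. Let $\G_j'$ consist of the first $k_1$ rows of $\G_j$, and set
\begin{equation}\label{eq:relation}
\G_1=\G_2'+\dotsb+\G_L'.
\end{equation}
Write $\G_{-i}$ for the matrix obtained by stacking the $\G_j$ with $j\neq i$.

\begin{lemma}\label{lem:matrices}
These matrices have the following properties.
\begin{enumerate}
\item For every $i$, the matrix $\G_{-i}$ is uniform.
\item Every sum $\sum_{j=1}^L\bs{w}_j\G_j$, with $\bs{w}_j\in\F^{k_j}$, is in the row space of $\G_{-1}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The matrix $\G_{-1}$ is uniform by construction. For $i\neq1$, the matrices $\G_j$ with $j\notin\{1,i\}$ are independent and uniform. Conditioned on them, $\G_1$ is $\G_i'$ plus a constant, and so is uniform. This proves 1). Part 2) holds because each row of $\G_1$ is a sum of rows of $\G_{-1}$.
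\end{IEEEproof}

\section{Achievable Rate Region of Functional-Decode-Forward}\label{sec:ach}

Fix a non-negative tuple $(R_1,\dotsc,R_L)$ satisfying \eqref{eq:region}, and fix $0<\lambda<1$. We show that $(\lambda R_1,\dotsc,\lambda R_L)$ is achievable.

Number the users so that $R_1$ is the smallest rate. Choose $\theta<1$ and a positive integer $T$ with $\theta T>\lambda(T+1)$. Draw the matrices of Sec.~\ref{sec:codes} with
\begin{equation*}
k_j=\lfloor\theta nR_j/\log q\rfloor.
\end{equation*}
The matrix $\G_{-i}$ is uniform by Lemma~\ref{lem:matrices}, and by \eqref{eq:region} its number of rows satisfies
\begin{equation*}
\Big(\sum_{j\neq i}k_j\Big)\log q\leq\theta nR_i^{\mathrm c}\leq\theta n\min\{C_0,C_i\}.
\end{equation*}
So Lemma~\ref{lem:code} supplies a decoder $\psi_0$ for $\G_{-1}$ with noise $N_0$, and, for each user $i$, a decoder $\psi_i$ for $\G_{-i}$ with noise $N_i$.

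The code has $T+1$ blocks of $n$ channel uses, and user $j$ sends $T$ vectors from $\F^{k_j}$. For $1\leq b\leq T$, the users' $b$-th vectors use the uplink in block $b$ and the downlink in block $b+1$. The relay sends zeros in the first block, and the users send zeros in the last. We describe what happens to the $b$-th vectors, denoted by $\bs{w}_1,\dotsc,\bs{w}_L$.

\subsection{On the Uplink}

User $j$ transmits $h_{j,0}^{-1}\bs{w}_j\G_j$. The relay receives
\begin{equation*}
\bs{Y}_0=\bs{c}+\bs{N}_0,\qquad\text{where }\bs{c}=\sum_{j=1}^L\bs{w}_j\G_j.
\end{equation*}
By Lemma~\ref{lem:matrices}, $\bs{c}=\bs{s}\G_{-1}$ for some $\bs{s}$. The relay computes $\hat{\bs{c}}=\psi_0(\bs{Y}_0)\G_{-1}$. If \eqref{eq:success} holds for $\psi_0$ in this block, then $\hat{\bs{c}}=\bs{c}$.

\subsection{On the Downlink}

In the next block the relay transmits $\hat{\bs{c}}$. User $i$ subtracts its own contribution from what it receives. If $\hat{\bs{c}}=\bs{c}$, the result is
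\begin{equation*}
\bs{Y}_i-h_{0,i}\bs{w}_i\G_i=(h_{0,i}\bs{w}_{-i})\G_{-i}+\bs{N}_i,
\end{equation*}
where $\bs{w}_{-i}$ is the concatenation of the $\bs{w}_j$ with $j\neq i$. The user applies $\psi_i$ and divides by $h_{0,i}$. If \eqref{eq:success} holds for $\psi_i$ in this block, it obtains $\bs{w}_{-i}$.

\subsection{Probability of Error}

Each of the $L+1$ decoders is used $T$ times. Let $\mathcal{E}$ be the event that \eqref{eq:success} fails in at least one of these uses. This event depends only on the matrices and the noise. Outside it, all users decode correctly, whichever vectors were sent.

Since $L$ and $T$ are fixed, Lemma~\ref{lem:code} and the union bound give $\Pr\{\mathcal{E}\}\to0$ as $n\to\infty$. For each $n$, fix matrices for which the conditional probability of $\mathcal{E}$ is at most $\Pr\{\mathcal{E}\}$. This gives deterministic codes of length $(T+1)n$ whose error probability tends to zero uniformly over the messages.

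User $j$ has $q^{Tk_j}$ messages available. For large $n$,
\begin{equation*}
q^{Tk_j}\geq\big\lceil2^{(T+1)n\lambda R_j}\big\rceil.
\end{equation*}
Indeed, both sides are $1$ if $R_j=0$, and otherwise $Tk_j(\log q)/n\to\theta TR_j>\lambda(T+1)R_j$. Discarding the surplus messages shows that $(\lambda R_1,\dotsc,\lambda R_L)$ is achievable.

\subsection{The Capacity Region}

Letting $\lambda\to1$ places every non-negative solution of \eqref{eq:region} in the capacity region. These solutions form a closed set, which by Theorem~\ref{thm:upper} contains all achievable tuples. We have therefore proved the theorem of Ong, Johnson, and Kellett.

\begin{theorem}[{\cite[Theorem~4]{ojk11}}]\label{thm:main}
The capacity region of the $L$-user MWRC over $\F$ consists of the non-negative tuples $(R_1,\dotsc,R_L)$ with
\begin{align*}
\sum_{j=1}^LR_j-\min_jR_j &\leq\log q-H(N_0),\\
R_i^{\mathrm c} &\leq\log q-H(N_i),\quad1\leq i\leq L.
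\end{align*}
\end{theorem}

These inequalities restate \eqref{eq:region}, since the left side of the first is $\max_iR_i^{\mathrm c}$.

\begin{remark}
The users' encoders above ignore their received signals, while Theorem~\ref{thm:upper} allows them to be used. So the region is the same with and without feedback, as observed in \cite{ojk11}.
\end{remark}

\begin{remark}
The rates need not be rational, and the region need not have an interior. For example, if $N_1$ is uniform, then only $R_1$ can be positive, and no tuple satisfies \eqref{eq:region} strictly. Scaling by $\lambda$ covers such channels as well.
\end{remark}

\subsection{The Common-Rate Capacity}

\begin{corollary}[{\cite[Corollary~2]{ojk11}}]
The common-rate capacity equals $\frac{1}{L-1}\min_{0\leq j\leq L}C_j$.
\end{corollary}

\begin{IEEEproof}
For equal rates $R$, \eqref{eq:region} reads $(L-1)R\leq\min_jC_j$. This condition is necessary by Theorem~\ref{thm:upper}, and it makes the common rate $\lambda R$ achievable for every $0<\lambda<1$.
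\end{IEEEproof}

\section{A Case Study: Two and Three Users}\label{sec:case}

For $L=2$, \eqref{eq:relation} says that $\G_1$ is the top part of $\G_2$. The relay and user~1 decode the code generated by $\G_2$. User~2 removes its own codeword and decodes the subcode generated by $\G_1$. This is how one relay transmission serves two downlinks of different quality.

For $L=3$ and $k_1=k_2=k_3=k$, consider three choices of matrices.
\begin{itemize}
\item If all three are equal, the relay decodes a code of dimension at most $k$, but learns only $\bs{w}_1+\bs{w}_2+\bs{w}_3$. No user can separate the other two messages. This obstacle led to pairwise transmission in \cite{ojk10}.
\item If all three are independent, the users can separate the messages. However, the relay must decode a code with $3k$ generators, whereas \eqref{eq:region} calls for $2k$.
\item If $\G_1=\G_2+\G_3$, then
\begin{equation*}
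\bs{c}=(\bs{w}_1+\bs{w}_2)\G_2+(\bs{w}_1+\bs{w}_3)\G_3.
\end{equation*}
The relay's code has $2k$ generators, and any two of the matrices are still independent. The coefficients are the sums used in \cite{ojk13}, here conveyed in a single transmission.
\end{itemize}

\section{Conclusion}\label{sec:conc}

We have reproved the capacity theorem of \cite{ojk11} from Fano's inequality and the law of large numbers. Under the relation \eqref{eq:relation}, the relay decodes the same code as the lowest-rate user, and every user decodes a uniformly random linear code. Achievability on the whole network then follows from the point-to-point result, applied once at each node.

\end{document}
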